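\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Almost complex embeddings and the Markov equation]{Almost complex embeddings of rational homology balls and the Markov equation}
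\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Stein rational homology ball $B_{p,q}$ with a smooth almost complex embedding in the complex projective plane also embeds symplectically, unless $p$ is odd and $(p,q)$ comes from a coprime solution of $p^2-s^2-t^2=3pst$. For disjoint unions of two or more balls there are no exceptions; in particular, such a union has at most three components. We also determine which $B_{p,q}$ have topological, and which have topological almost complex, embeddings in the complex projective plane.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Given coprime integers $p>q\geq1$, write $B_{p,q}$ for the Stein rational homology ball obtained by smoothing the singularity $\frac1{p^2}(pq-1,1)$. For $\ep=\pm1$, consider the condition that there be coprime positive integers $s,t$ with
\begin{equation}\label{e:M}\tag{$\mathrm M_\ep$}
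p^2+\ep(s^2+t^2)=3pst\quad\text{and}\quad tq\equiv\pm3s\bmod p.
\end{equation}
We call $(p,q)$ a {\em Markov pair} if this holds with $\ep=1$, and an {\em exceptional pair} if it holds with $\ep=-1$ and $p$ is odd. Evans and Smith~\cite{ES18}, extending the algebraic results of Hacking and Prokhorov~\cite{HP10}, proved that the Markov pairs are exactly those for which $B_{p,q}$ embeds symplectically in $\CP^2$. Many other $B_{p,q}$ embed smoothly~\cite{Ow20,LP23}.

Lisca and Parma~\cite{LP20} studied an intermediate notion. Throughout, embeddings preserve orientations and topological embeddings are collared. An embedding $B_{p,q}\hookrightarrow\CP^2$ is {\em almost complex} if the pull-back of the complex structure is homotopic to the Stein structure or, equivalently, if the two induce the same $\mathrm{Spin}^c$ structure. The main theorem of~\cite{LP20} says that $B_{p,q}$ embeds topologically in some homotopy $\CP^2$ exactly when $pq-1$ is a square modulo $p^2$, that the homotopy class of an embedding in $\CP^2$ is determined by a square root of $-1$ modulo $p$, and that almost complex embeddings are characterized by two congruences. These force $p\mid q^2+9$. Lisca and Parma asked whether some $B_{p,q}$ embeds holomorphically but not symplectically~\cite[Question~1.7]{LP20}. They later excluded this for the balls which arise from genus one horizontal decompositions of $\CP^2$~\cite[Corollary~1.6]{LP23}.

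The aim of this paper is to show that, for arbitrary smooth embeddings, the congruences can be replaced by Diophantine equations. Our result is the following.

\begin{thm}\label{t:main}\leavevmode
\begin{enumerate}
\item If $B_{p,q}$ has a smooth almost complex embedding in $\CP^2$, then $(p,q)$ is a Markov pair or an exceptional pair.
\item Let $\ell\geq2$. The balls $B_{p_1,q_1},\dots,B_{p_\ell,q_\ell}$ have pairwise disjoint smooth almost complex embeddings in $\CP^2$ if and only if $\ell\leq3$ and
\[
p_1^2+p_2^2+p_3^2=3p_1p_2p_3,\qquad p_kq_i\equiv\pm3p_j\bmod p_i
\]
for $i\leq\ell$ and $\{i,j,k\}=\{1,2,3\}$, where $p_3$ is some positive integer if $\ell=2$.
\item $B_{p,q}$ embeds topologically in $\CP^2$ if and only if $-1$ is a square modulo $p$ and $p\not\equiv10\bmod16$. In that case there are as many homotopy classes of embeddings as square roots of $-1$ modulo $p$, and some embedding is almost complex if and only if $p\mid q^2+9$.
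\end{enumerate}
\end{thm}

\begin{rems}
(a) Part (2) is the classification of~\cite{ES18} with the symplectic hypothesis replaced by a homotopical one. A conjecture of Koll\'ar~\cite{Ko08} predicts the bound $\ell\leq3$ for all smooth embeddings; see~\cite{GO25}.
(b) Our proofs of the restrictions in (1) and (2) work in any smooth, positive definite integral homology $\CP^2$ with a $\mathrm{Spin}^c$ structure satisfying $c_1^2=9$.
(c) The balls $B_{10,1}$ and $B_{73,8}$ are proposed in~\cite[Remark~1.6]{LP20} as candidates for holomorphic embeddings. By (3), the first does not even embed topologically. The count in (3) answers the question in~\cite[Remarks~1.2(a)]{LP20}.
\end{rems}

As in~\cite{LP20}, when speaking of holomorphic embeddings we allow the Stein structure to vary in its homotopy class.

\begin{cor}\label{c:holo}
Let $B$ be a disjoint union of two or more balls $B_{p_i,q_i}$, or a single ball $B_{p,q}$ with $(p,q)$ not exceptional, for instance with $p$ even. Then $B$ embeds holomorphically in $\CP^2$ if and only if it embeds symplectically.
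\end{cor}

\begin{proof}
Embeddings of both kinds are smooth and almost complex. Conversely, a smooth almost complex embedding yields a holomorphic one by~\cite[Theorem~2.1]{Go13} (see~\cite[Corollary~1.5]{LP20}), and a symplectic one by Theorem~\ref{t:main} and~\cite{ES18}.
\end{proof}

The proofs of (1) and (2) start from Owens' application of Donaldson's theorem~\cite[Section~3]{Ow20}. The idea of refining that obstruction by the canonical $\mathrm{Spin}^c$ structure, so as to get a characteristic vector of the form $(\pm3,\pm1,\dots,\pm1)$, is due to Jo, Park and Park~\cite[Theorem~1.3]{JPP26}, who used it for singular algebraic surfaces. Our contribution is the analysis of the resulting lattice problem. We move the characteristic vector along a chain of spheres and regard each of its entries as a function on the chain. Some entry turns out to be constant except at one place, and the corresponding unit vector gives~\eqref{e:M}.

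\begin{rem}
We do not decide whether the exceptional pairs occur, so the question of Lisca and Parma stays open for them. Up to replacing $q$ by $p-q$, those with $p<1000$ are $(73,8)$, $(109,10)$, $(505,71)$ and $(829,91)$. The lattice conditions of Section~\ref{s:lattice} cannot exclude them all. For $p=73$ they are satisfied in $\Z^{19}$, with orthonormal basis $e_1,\dots,e_9,f_1,\dots,f_9,g$, by $K=\sum e_i+\sum f_i-3g$ and the chain
\[
3g-f_1,\ f_1-f_2,\dots,f_8-f_9,\ f_9-(e_1+\dots+e_8),\ e_8-e_9,\dots,e_1-e_2.
\]
\end{rem}

\begin{question}
Does $B_{p,q}$ embed smoothly in $\CP^2$ for some exceptional pair $(p,q)$?
\end{question}

\section{Topological embeddings}\label{s:top}

We first fix notation. A {\em chain} is a string $(b_1,\dots,b_m)$ of integers $b_l\geq2$. Its lattice $\La$ has a basis $v_1,\dots,v_m$ with $v_l\cdot v_l=b_l$, $v_l\cdot v_{l+1}=-1$ and all other products zero. Let $A_l$ and $B_l$ be the solutions of $X_{l-1}+X_{l+1}=b_lX_l$ with $A_0=B_{m+1}=0$ and $A_1=B_m=1$. Then $n:=\det\La=A_{m+1}=B_0$, and the dual basis satisfies $v_k^*\cdot v_l^*=A_kB_l/n$ for $k\leq l$. For $0\leq i\leq m$ put
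\[
\al_i=A_{i+1}-A_i,\qquad \be_i=B_i-B_{i+1}.
\]
We have $1=\al_0\leq\dots\leq\al_m$ and $\be_0\geq\dots\geq\be_m=1$, with $(\al_{l-1},\be_{l-1})=(\al_l,\be_l)$ when $b_l=2$. Moreover,
\begin{equation}\label{e:cf}
n=\al_iB_i+A_i\be_i,\qquad B_i\equiv B_1A_i\bmod n.
\end{equation}

The chain of $(p,q)$ is defined by the Hirzebruch--Jung expansion $p^2/(p^2-pq+1)=[b_1,\dots,b_m]$. It has $n=p^2$, $B_1=p^2-pq+1$ and $A_m=pq+1$, and reversing it exchanges $q$ with $p-q$. We use two standard descriptions of it. First, it equals $(a_1,\dots,a_k,2,a'_{k'},\dots,a'_1)$, where $p/(p-q)=[a_1,\dots,a_k]$ and $p/q=[a'_1,\dots,a'_{k'}]$. Second, it is obtained from $(2,2,2)$ by repeatedly appending a $2$ at one end and adding $1$ to the weight at the other end. Hence $m\geq3$, $\sum b_l=3m-3$, an end weight equals $2$, and two adjacent weights equal $2$.

The corresponding positive definite plumbing $P$ has $H_2(P)=\La$ and oriented boundary $Y:=\del B_{p,q}$. Let $\mathfrak t$ be the $\mathrm{Spin}^c$ structure induced on $Y$ by the Stein structure. The next lemma should be compared with~\cite[Section~3]{JPP26}.

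\begin{lemma}\label{l:kappa}
Define $\ka\in\La^*$ by $\ka\cdot v_1=-b_1$ and $\ka\cdot v_l=2-b_l$ for $l>1$. The $\mathrm{Spin}^c$ structure on $P$ with first Chern class $\ka$ restricts to $\mathfrak t$ or to its conjugate. Moreover,
\begin{equation}\label{e:kappa}
\ka=-\sum_l\Big(1+\frac{B_l-A_l}{n}\Big)v_l\quad\text{and}\quad\ka\cdot\ka=m.
\end{equation}
\end{lemma}

\begin{proof}
Write $Y=S^3/G$ with $G$ in the diagonal torus $T\subset U(2)$, so that $\mathfrak t$ is induced by the complex structure $J$ of $\C^2$. Let $J'$ be the complex structure with holomorphic coordinates $(z_1,\bar z_2)$. The minimal resolution of $(\C^2/G,J')$ is $-P$. The $\mathrm{Spin}^c$ structures of $J$ and $J'$ are $T$-equivariant, with determinant characters $\chi_1\chi_2$ and $\chi_1\chi_2^{-1}$. As the character group of $T$ is torsion-free, the first is the second twisted by $\chi_2$. The line bundle associated with $\chi_2^{-1}$ has the $J'$-holomorphic section $\bar z_2$. So $\mathfrak t$ extends over $-P$ as the canonical $\mathrm{Spin}^c$ structure twisted by $\mathcal O(-C)$, where $C$ is the strict transform of $\{z_2=0\}$. The curve $C$ meets the exceptional divisor once, transversely, in an end sphere. By adjunction the extension has first Chern class $\ka$ or $-(\ka+2\sum v_l)$, according to which end this is. This proves the first claim.

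The formula for $\ka$ is checked by pairing with each $v_l$. Summing the recursion gives $\sum(b_l-2)(B_l-A_l)=A_m-B_1$, whence $\ka\cdot\ka=\sum(b_l-2)+2+(A_m+B_1-2)/n=m$.
\end{proof}

Suppose that some balls $B_{p_i,q_i}$ are disjointly embedded in a positive definite topological homology $\CP^2$. Let $V$ be the closure of their complement, and $Z$ the closed positive definite manifold obtained by gluing their plumbings to $V$. As in~\cite[Lemma~3.1]{Ow20}, we have $H_1(V)=0$. Indeed, if removing $B_{p,q}$ from a manifold with $H_1=0$ leaves $V'$, then $\Z/p^2$ surjects onto $\Z/p\oplus H_1(V')$ by Mayer--Vietoris, so $H_1(V')=0$. It follows that $H_2(V)=\Z\si$ with $\si\cdot\si=\prod p_i^2$ and that $H_1(Z)=0$. The direct sum of the chain lattices is primitive in $H_2(Z)$, because the quotient injects into $H^2(V)\cong\Z$.

For a single ball, primitivity and unimodularity give a class
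\begin{equation}\label{e:gamma}
\ga=v_1^*+c\,\si/n\in H_2(Z),\qquad\text{with}\quad\ga\cdot\ga=1+\frac{c^2+1-pq}{p^2},
\end{equation}
for some $c\in\Z$. Thus $c^2\equiv pq-1\bmod p^2$, as in~\cite{LP20}. In particular $-1$ is a square modulo $p$, so $3\nmid p$, and $p\equiv2\bmod8$ if $p$ is even.

\begin{prop}\label{p:ks}
If $p$ is even and $B_{p,q}$ embeds topologically in a positive definite homology $\CP^2$, say $X$, then the Kirby--Siebenmann invariant of $X$ is $(p-2)/8\bmod2$.
\end{prop}

\begin{proof}
By the first description of the chain, $Y$ is surgery on a $2$-framed unknot and two meridians with coefficients $p/r$ and $p/(p-r)$, for some odd $r$. A Rolfsen twist changes the coefficients to $1$, $p/r$ and $-p/r$. Expand $p/r=[2c_1,\dots,2c_{2k+1}]$ with $c_i\in\Z$. Then $Y$ bounds the linear plumbing with weights
\[
(2c_{2k+1},\dots,2c_1,\,1,\,-2c_1,\dots,-2c_{2k+1}),
\]
which has signature $1$. Each of its two characteristic sublinks consists of the odd-numbered components of one of the legs. So the Rokhlin invariants of $Y$ are $1\pm\Delta\bmod16$, where $\Delta=2\sum_{i\text{ odd}}c_i$; see~\cite[\S5.7]{GS99}. Expanding the determinant of a leg gives
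\[
\pm p\equiv\Delta-8\sum_{j\text{ even}}c_j\Big(\sum_{i<j,\ i\text{ odd}}c_i\Big)\Big(\sum_{i>j,\ i\text{ odd}}c_i\Big)\bmod32.
\]
Hence $\Delta/2$ is odd, each product of two brackets is even, and $\Delta\equiv\pm p\bmod16$.

The manifold $V$ is spin, since $H_1(V)=0$ and $p^2$ is even. Capping it with a smooth spin manifold gives a closed spin manifold of signature $2\pm p\bmod16$. This must be divisible by $8$, so it is $2-p$. By~\cite[\S10.2]{FQ90}, $\ks(X)=\ks(V)\equiv(p-2)/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
We have just shown that the two conditions on $p$ are necessary. Assume that they hold. Every square root of $-1$ modulo $p$ lifts to a solution of $c^2\equiv pq-1\bmod p^2$: use Hensel's lemma at odd primes, and note that $pq-1\equiv1\bmod4$ if $p$ is even. We realize $c$ by a standard construction (cf.~\cite{Bo93,Ed05}).

Let $\si$ be a vector of square $n$ orthogonal to $\La$, and define $\ga$ by~\eqref{e:gamma}. Then $\Gamma=\La+\Z\si+\Z\ga$ is unimodular and contains $\La$ primitively. Extend $v_1,\dots,v_m$ to a basis of $\Gamma$, and attach one $2$-handle to $P$ so as to obtain a manifold $M$ with intersection lattice $\Gamma$. Cap the homology sphere $\del M$ with a contractible manifold~\cite{FQ90} to get $Z=P\cup V$. The attaching circle generates $\pi_1(Y)=\La^*/\La$, so $V$ is simply connected. Since $\pi_1(Y)$ surjects onto $\pi_1(B_{p,q})$, the manifold $X=B_{p,q}\cup V$ is a homotopy $\CP^2$.

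If $p$ is even, $\ks(X)=0$ by Proposition~\ref{p:ks}. If $p$ is odd, characteristic vectors of $\Gamma$ pair oddly with $\si$, so the new attaching circle belongs to the characteristic sublink. Tying a trefoil into it changes the Rokhlin invariant of $\del M$, and hence $\ks(X)$. So again we may assume $\ks(X)=0$. By Freedman's classification~\cite{FQ90}, $X$ is homeomorphic to $\CP^2$, and we may take $\si/p$ to be the class of a line. Its Poincar\'e dual restricts to $pc^{-1}v_1^*\in H^2(Y)$, which determines $c\bmod p$. Thus distinct roots give non-homotopic embeddings, and there are no further classes by~\cite[Theorem~1.1]{LP20}.

An almost complex embedding requires $p\mid q^2+9$ by~\cite[Corollary~1.3]{LP20}. If this holds, choose $c$ with $3c\equiv-q\bmod p$ and let $K=\ka+3\si/p$. By~\eqref{e:kappa}, $K\cdot\ga=(q+3c)/p-2$, so $K$ is a characteristic vector of $\Gamma$ provided that
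\[
\frac{q+3c}{p}\equiv1+\frac{c^2+1-pq}{p^2}\bmod2.
\]
This is automatic for odd $p$. For even $p$, replacing $c$ by $c+p^2/2$ changes the parity of the left side only, as in~\cite[Lemma~4.3]{LP20}, so it can be arranged. Now $K$ restricts to $\ka$ on $P$ and to $c_1(\CP^2)$ on $V$. By Lemma~\ref{l:kappa}, after composing with complex conjugation if necessary, the canonical $\mathrm{Spin}^c$ structure of $\CP^2$ restricts to $\mathfrak t$. Since $H^2(B_{p,q})\to H^2(Y)$ is injective, the embedding is almost complex.
\end{proof}

\section{A definite 4-manifold and its characteristic vectors}\label{s:lattice}

Suppose that one ball, or two disjoint balls, are given smooth almost complex embeddings in $\CP^2$. Then $Z$ is smooth, and Donaldson's theorem~\cite{Do87} identifies $H_2(Z)$ with the standard lattice $\Z^N$, where $N-1$ is the total length of the chains. Changing the signs of all the $v_l$ of a chain if needed, Lemma~\ref{l:kappa} lets us glue the $\mathrm{Spin}^c$ structure of $V\subset\CP^2$ to those of the plumbings. We get a characteristic vector
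\[
K=3\om+\sum\ka,\qquad K\cdot K=N+8,
\]
where the sum is over the chains and $\om\in\Q^N$ is a unit vector orthogonal to them.

The {\em sites} of a chain are the integers $0,\dots,m$; those other than $0$ and $m$ are {\em interior}. For one ball put
\[
u(i)=K/2+v_1+\dots+v_i.
\]
For two balls a site is a pair $(j,k)$, and $u(j,k)$ is $K/2$ plus the $j$-th partial sum of the first chain plus the $k$-th partial sum of the second. A {\em line} is the set of sites obtained by varying one variable; when working along a line we omit the other variable. We have
\begin{equation}\label{e:pair}
2u(i)\cdot v_l=2-b_l,\quad-b_l,\quad b_l,\quad b_l-2
\end{equation}
for $i<l-1$, $i=l-1$, $i=l$, $i>l$ respectively. These relations are preserved when a chain is reversed by $i\mapsto m-i$, $v_l\mapsto-v_{m+1-l}$.

A {\em coordinate} is one of the $N$ functions $x=u\cdot e_x$ on the sites, where $e_x$ runs over an orthonormal basis of $\Z^N$. We freely change the sign of $e_x$, and we put $\om_x=\om\cdot e_x$. Note that $e_x\cdot v_l$ is the {\em jump} $x(l)-x(l-1)$. For functions $f,g$ on the sites of a chain define
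\[
\ip fg=\sum_{k,l}\big(f(k)-f(k-1)\big)\big(g(l)-g(l-1)\big)\,v_k^*\cdot v_l^*,\qquad
E(f)=\sum_i\frac{\al_i+\be_i}{2n}f(i).
\]
The weights in $E$ add up to $1$. If $f$ and $g$ are non-decreasing and non-constant, then $\ip fg>0$. For indicator functions,~\eqref{e:cf} gives
\begin{equation}\label{e:ind}
\ip{\one_i}{\one_j}=\delta_{ij}-\al_i\be_j/n\qquad(i\leq j).
\end{equation}
With two chains, each coordinate is a function of $j$ plus a function of $k$. In that case $\ip xy=\ip xy_1+\ip xy_2$ denotes the sum of the products along the two chains, and $E$ the weighted mean in both variables. Along a line we also put
\[
W(x)=\frac12\Big((x(m)-x(0))^2+\sum_l(x(l)-x(l-1))^2\Big)\in\Z.
\]

\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}
\item At each site exactly one coordinate, called the {\em peak} at that site, equals $\pm\frac32$. The others equal $\pm\frac12$.
\item $\ip xy+\om_x\om_y=\delta_{xy}$ and $3\om_x=2E(x)\neq0$. No coordinate is constant.
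\item Along a line, $\sum_x(x(m)-x(0))^2=m-1$, $\sum_xW(x)=2m-2$, and
\begin{equation}\label{e:three}
\sum_x\big(x(j)-x(i)\big)\big(x(j)-x(k)\big)=1\qquad\text{for }i<j<k.
\end{equation}
\item If $x(i)=\frac32$, then $x$ is non-increasing as one moves away from $i$ along a line.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{e:pair} all the vectors $2u$ have square $N+8$. Their entries are odd, which gives (1). The first identity in (2) comes from decomposing $e_x$ and $e_y$ along the chains and $\om$. The weights of the sites $i\geq l$ add up to $(n-A_l+B_l)/2n$, so $E(u)=3\om/2$ by~\eqref{e:kappa}. If $\om_x=0$, then by primitivity $e_x$ lies in the sum of the chain lattices, which has no vectors of square $1$. If $x$ were constant we would have $e_x=\pm\om$, and so $\om_y=0$ for $y\neq x$.

Part (3) follows from $\sum b_l=3m-3$, $(\sum v_l)^2=m-1$ and $(u(j)-u(i))\cdot(u(j)-u(k))=1$. For (4), let $i<j<k$ and $v=u(j)-u(k)$. Since $v\cdot v=2u(j)\cdot v$, we have $v\cdot(v-2u(i))=2$. Every coordinate other than $x$ contributes a term $a(a\pm1)\geq0$ to this product, with $a\in\Z$. So $d=x(j)-x(k)$ satisfies $d(d-3)\leq2$, and $d\geq0$. The other direction is symmetric.
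\end{proof}

In particular the {\em end peaks} of a line, that is, the peaks at $0$ and $m$, are monotone along it. A negative term in~\eqref{e:three} comes from a coordinate which is strictly monotone on $i,j,k$, and which is therefore the peak at $i$ or at $k$. For an interior site $j$, let $D(j)$ be the sum of the positive terms of~\eqref{e:three} for the triple $0<j<m$. The following facts are now immediate.
\begin{itemize}
\item[(D1)] If the end peaks are different coordinates, $D(j)-1$ is the number of them which take three distinct values at $0,j,m$. If they are the same coordinate, $D(j)$ is $3$ or $1$ according to whether or not it takes three distinct values at $0,j,m$. Thus $D\leq3$.
\item[(D2)] The peak at $j$ contributes to $D(j)$ unless it is an end peak. A coordinate with $x(0)\neq x(m)$ contributes $0$ or $2$.
\end{itemize}

Call a coordinate {\em pure} if it depends only on the last variable; with one ball every coordinate is pure. For the rest of this section the notation refers to the last chain. A pure coordinate is {\em closed} if $x(0)=x(m)$. By Lemma~\ref{l:basic}(4) and $D\leq3$, a closed coordinate has, up to sign, the form $\one_S\pm\frac12$ for a non-empty set $S$ of interior sites, its {\em support}. It is a {\em bump} if $S$ is an interval. A pure coordinate has $W=1$ exactly when it is a bump or has a single jump, of size one. A {\em spike} at $k$, of sign $\ep=\pm1$, is a pure coordinate of the form $\one_k+\ep/2$.

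\begin{lemma}\label{l:spike}
If there is no spike at an interior site, then there are two interior sites such that the support of every bump contains one of them. If there is a spike of sign $\ep$ at $k$, then
\begin{equation}\label{e:spike}
p^2+\ep(\al_k+\be_k)=3p\sqrt{\al_k\be_k}.
\end{equation}
\end{lemma}

\begin{proof}
A finite family of intervals which cannot be met by two points has three pairwise disjoint members. So let $x,y,z$ be bumps with supports $S_x<S_y<S_z$. Write $\al(S)=\sum_{i\in S}\al_i$, and similarly for $\be$. By~\eqref{e:ind},
\[
n\om_x\om_y=\al(S_x)\be(S_y),\quad n\om_y\om_z=\al(S_y)\be(S_z),\quad n\om_x\om_z=\al(S_x)\be(S_z).
\]
Hence $n\om_y^2=\al(S_y)\be(S_y)$, and
\[
1=\ip yy+\om_y^2=|S_y|+\frac1n\sum_{i<j\text{ in }S_y}(\al_j\be_i-\al_i\be_j)\geq|S_y|.
\]
So $y$ is a spike. For any spike $x$ at $k$, Lemma~\ref{l:basic}(2) gives $n\om_x^2=\al_k\be_k$ and $3n\om_x=\al_k+\be_k+\ep n$. Since $n=\al_k\be_k+\al_kB_{k+1}+A_k\be_k>\al_k+\be_k$, the sign of $\om_x$ is $\ep$, and~\eqref{e:spike} follows.
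\end{proof}

The {\em run} of a spike at $k$ is the largest interval of sites $[i,i']$ containing $k$ such that $b_l=2$ for $i<l\leq i'$. It determines a {\em left chain} $(b_1,\dots,b_{i-1},b_i-1)$ with sites $0,\dots,i$ and a {\em right chain} $(b_{i'+1}-1,b_{i'+2},\dots,b_m)$ with sites $i',\dots,m$. These are empty if $i=0$, respectively $i'=m$. Their lattices $\La_L$ and $\La_R$ have determinants $\al_k$ and $\be_k$.

\begin{lemma}\label{l:cut}
At each of the $\nu=i'-i+1$ sites of the run there is a spike of the same sign, and all other coordinates are constant on the run. Deleting these $\nu$ entries maps the lattice of the last chain onto a copy of $\La_L\oplus\La_R$ in $\Z^{N-\nu}$. The remaining coordinates satisfy
\begin{equation}\label{e:cut}
\ip xy_L+\ip xy_R+\ip xy_1=\delta_{xy},
\end{equation}
where the third term is absent if there is only one ball.
\end{lemma}

\begin{proof}
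If $x$ is a spike at $l-1$ and $b_l=2$, then $e_x+v_l$ is a unit vector. By~\eqref{e:pair} its coordinate is $x+\one_l-\one_{l-1}$, a spike at $l$. The same works in the other direction. Thus each $v_l$ with $i<l\leq i'$ is the difference of the unit vectors of two spikes, which proves the first sentence. Deleting the spikes kills these $v_l$, lowers the squares of $v_i$ and $v_{i'+1}$ by one, and leaves these two vectors orthogonal. The surviving basis vectors of all the chains are $N-\nu$ independent vectors, so they span $\Q^{N-\nu}$. This gives~\eqref{e:cut}.
\end{proof}

\section{Smooth embeddings of one ball}\label{s:one}

In this section there is one ball, so $N=m+1$. Two distinct non-decreasing coordinates satisfy $\om_x\om_y=-\ip xy<0$. Hence {\em at most two coordinates are monotone}.

\begin{lemma}\label{l:exists}
There is a spike.
\end{lemma}

\begin{proof}
Suppose not. Since $\sum_x(2-W(x))=4$, the number of bumps is at least
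\begin{equation}\label{e:count}
4+\sum_{x\text{ monotone}}(W(x)-2).
\end{equation}
By Lemma~\ref{l:spike} there are interior sites $j<k$ meeting all their supports, so their number is at most $D(j)+D(k)\leq6$. Let $x,y$ be the peaks at $0,m$. If they are the same coordinate, it goes from $\frac32$ to $-\frac32$. Then $W(x)\geq6$ and~\eqref{e:count} is at least $7$, which is impossible.

So $x$ and $y$ are the two monotone coordinates. Each has one unit jump ($W=1$), two unit jumps ($W=3$), or one jump of size two ($W=4$). If $h$ of them have two jumps, then~\eqref{e:count} is at least $2+2h$, while $D\leq1+h$. Therefore all these estimates are equalities. There is no jump of size two, $D(j)=D(k)=1+h$, only bumps contribute to $D(j)$ and $D(k)$, and no bump contributes to both.

Apply~\eqref{e:three} to $0<j<k$. An end peak with two jumps takes its middle value at both $j$ and $k$, by (D1). The peak at $k$ is an end peak or a bump, by (D2). So there are no negative terms, while the bumps contribute $1+h$. Hence $h=0$.

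Now $D\equiv1$ and Lemma~\ref{l:basic}(3) shows that exactly two coordinates are closed. They are bumps, and by (D2) their supports partition the interior sites. Normalize $x$ and $y$ to take the values $\frac32$ and $\frac12$. As they are not spikes, they are the peaks at $1$ and $m-1$. Each bump has one of these sites in its support, so neither bump is ever a peak. By (D2), the peak at every site is $x$ or $y$, that is, $x+y\equiv2$. For any third coordinate $z$ we get $0=-\ip{x+y}z=(\om_x+\om_y)\om_z=\frac43\om_z$, a contradiction.
\end{proof}

Fix a spike of sign $\ep$ at $k$ and put $\al=\al_k$, $\be=\be_k$. By~\eqref{e:spike} the product $\al\be$ is a square. So $\al=gs^2$ and $\be=gt^2$ with $s,t$ coprime and positive, and
\begin{equation}\label{e:g}
p^2+\ep g(s^2+t^2)=3gpst.
\end{equation}

\begin{lemma}\label{l:descent}
If $\ep=1$ then $g=1$. If $\ep=-1$ then $g=d^2$ and $p=dp_0$ for positive integers $d,p_0$ with $p_0$ coprime to $dst$.
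\end{lemma}

\begin{proof}
We use the classical descent, keeping $g$ fixed: the equation is quadratic in each of $p,s,t$, and the other root is an integer.

Let $\ep=1$. Take a positive solution with $p+s+t$ minimal, and let $a\geq b\geq c\geq1$ be the numbers $p,\sqrt g\,s,\sqrt g\,t$ in order. Then $a$ is the smaller root of $X^2-3bcX+b^2+c^2$. Evaluating at $X=b$ gives $2b^2+c^2\geq3b^2c$. So $b=c=1$, and $g=1$.

Let $\ep=-1$. Consider the non-negative solutions of $|p^2-gs^2-gt^2|=3gpst$ with $s,t$ coprime; all have $p>0$. If $st>0$, take the variable giving the largest of $p^2,gs^2,gt^2$ and replace it by the absolute value of the other root. This decreases it. Indeed, if $p^2$ is largest then $p^2-gs^2-gt^2\geq-gst$, so this quantity is positive, and the new value is $g(s^2+t^2)/p<p$. If $gs^2$ is largest, the new value is $|gt^2-p^2|/gs<s$, and similarly for $t$. These moves preserve $\gcd(s,t)$ and $\pm p\bmod g$. They end at a solution $(d,1,0)$ or $(d,0,1)$, with $g=d^2$. So the original $p$ equals $dp_0$ with $p_0\equiv\pm1\bmod d$. Finally, $p_0^2-s^2-t^2=3dp_0st$ shows that $p_0$ is coprime to $st$.
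\end{proof}

\begin{lemma}\label{l:coprime}
We have $g=1$ also when $\ep=-1$.
\end{lemma}

\begin{proof}
Suppose that $d>1$. Then $\al,\be>1$, so the run $[i,i']$ consists of interior sites. Put $A=A_i$ and $B=B_{i'+1}$. Since $b_i,b_{i'+1}\geq3$ we have $A<\al$ and $B<\be$, and~\eqref{e:cf} reads
\begin{equation}\label{e:n}
p^2=\nu\al\be+A\be+B\al.
\end{equation}
By~\eqref{e:spike}, $p^2>9\al\be$. Hence $\nu\geq8$.

{\em Step 1: the end peaks coincide.} Otherwise, call them $x$ (at $0$) and $y$ (at $m$). Being monotone, by~\eqref{e:cut} they cannot both jump on the same side of the run. They cannot both be peaks at $k$, so $x$ jumps only on the left and $y$ only on the right. Then $D(k)=1$ and neither is the peak at $k$. But the negative spike at $k$ and the peak at $k$ are two different coordinates contributing to $D(k)$, a contradiction.

By Lemma~\ref{l:basic}(3) there are now exactly ten closed coordinates. Let $F$ be the set of those which are not spikes of the run, so that $|F|\leq2$. By (D1) and (D2), each interior site lies in an odd number of supports. Writing $S_L=[1,i-1]$ and $S_R=[i'+1,m-1]$, and $S_x$ for the support of $x$, we get
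\begin{equation}\label{e:sum}
\sum_{x\in F}\one_{S_x}=\one_{S_L}+\one_{S_R}+\theta\,\one_{[i,i']},\qquad\theta\in\{0,2\}.
\end{equation}

{\em Step 2: each of $S_L,S_R$ is empty or is the support of a coordinate.} Since $B_1\equiv1\bmod p$, \eqref{e:cf} gives $p^2\equiv A(\al+\be)\bmod p\al$. Substituting $\al+\be=p^2-3gpst$ we find $gs\mid(A-1)p$. By Lemma~\ref{l:descent}, $ds\mid A-1$, so $\al\mid(A-1)^2$. Let $A'$ be the inverse of $A$ modulo $\al$ with $0<A'<\al$; it is the number $B_1$ of the left chain. Then
\[
\ip{\one_{S_L}}{\one_{S_L}}_L=(A+A'-2)/\al
\]
is an integer smaller than $2$. So it equals $1$ if $S_L\neq\emptyset$. The same holds on the right.

By~\eqref{e:cut}, the function~\eqref{e:sum} has square $|F|$ for the form $\ip\cdot\cdot_L+\ip\cdot\cdot_R$. If $\theta=2$, its square on the left chain is $(A+A'+2)/\al$, and likewise on the right, so $4/\al+4/\be$ is an integer. As $\al$ and $\be$ are squares larger than $1$, this forces $\al=\be=4$, which is incompatible with~\eqref{e:spike}. So $\theta=0$, and $|F|$ is the number of non-empty sets among $S_L,S_R$. If $|F|=2$ the two supports are disjoint, and by~\eqref{e:ind} and~\eqref{e:cut} they cannot meet the same side. This proves the claim.

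{\em Step 3: conclusion.} The finite group $\Z^{N-\nu}/(\La_L\oplus\La_R)$ is a quotient of $\Z^N/\La\cong\Z$, so it is cyclic. Hence the indices of $\La_L$ and $\La_R$ in their primitive closures are coprime. These closures are orthogonal complements in a unimodular lattice, so they have equal determinants. Since $\det\La_L=gs^2$ and $\det\La_R=gt^2$, the indices are $s$ and $t$.

If $S_L$ is the support of $x$, then $e_x\in\La_L\otimes\Q$, and so $se_x\in\La_L$. The coefficient of $e_x$ along the last basis vector of $\La_L$ is $(1-A)/\al$. Thus $gs\mid A-1$. This also holds if $S_L$ is empty, because then $A=1$. Similarly $gt\mid B-1$. By~\eqref{e:g} and~\eqref{e:n},
\[
3gpst=\nu\al\be+(A-1)\be+(B-1)\al\equiv0\bmod g^2st.
\]
So $d\mid3p_0$, and therefore $d=3$. This contradicts $3\nmid p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
We have shown that $\al=s^2$, $\be=t^2$ and $p^2+\ep(s^2+t^2)=3pst$ with $s,t$ coprime. In particular $s$ and $t$ are units modulo $p$. By~\eqref{e:cf}, $\be\equiv-B_1\al\bmod p^2$, that is, $s^2+t^2\equiv pqs^2\bmod p^2$. Hence $qs\equiv3\ep t\bmod p$. Since $t^2\equiv-s^2$, we get $qt\equiv-3\ep s\bmod p$, and~\eqref{e:M} holds.

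Suppose that $\ep=-1$ and $p$ is even. Then $s,t$ are odd, and $p\equiv2\bmod16$ by Proposition~\ref{p:ks}. So $(s-t)^2=p^2-(3p+2)st\equiv12\bmod16$, which is impossible.
\end{proof}

\section{Smooth embeddings of several balls}\label{s:several}

Now let there be two balls, with chains of lengths $m_1,m_2$. We picture the sites $(j,k)$ as a grid, with columns indexed by $j$, bottom row $k=0$ and top row $k=m_2$. If $x$ depended only on $j$ and $y$ only on $k$, Lemma~\ref{l:basic}(2) would give $\om_x\om_y=0$. So, after exchanging the balls if necessary, every coordinate depends on $k$. From now on $D(k)$ is computed along a column; it is the same for all columns.

For a coordinate which is not pure, the maximum and the minimum differ by $2$ or $3$. By Lemma~\ref{l:basic}(4) it is accordingly of one of two kinds:
\begin{itemize}
\item a {\em rectangle} $I\times J$: up to sign it is $\one_I(j)+\one_J(k)-\frac12$, for non-empty proper intervals $I,J$, and it is the peak exactly on $I\times J$;
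\item a {\em diagonal}: it is monotone in both variables, and it is the peak at two opposite corners and at no other corner.
\end{itemize}

\begin{lemma}\label{l:twos}
If $b_l=2$ in the first chain, then there are rectangles $\{l-1\}\times J$ and $\{l\}\times J$ with the same $J$. If also $b_{l+1}=2$, then $\{l+1\}\times J$ is a rectangle too.
\end{lemma}

\begin{proof}
Write $v_l=e_y-e_x$, so that $y-x=\one_l(j)-\one_{l-1}(j)$ by~\eqref{e:pair}. Outside the columns $l-1$ and $l$ the two coordinates agree, so they are not peaks there. As they depend on $k$, they equal $\one_J(k)-\frac12$ in all those columns, for a single set $J$. Since $e_x\cdot v_l=-1$ and $|x|,|y|\leq\frac32$, we have
\[
x=\one_{l-1}(j)+\one_J(k)-\tfrac12-\theta\,\one_{\{l-1,l\}}(j),\qquad\theta\in\{0,1\}.
\]
Replacing $(x,y)$ by $(-y,-x)$ and $J$ by its complement turns $\theta=1$ into $\theta=0$. For the last claim use the unit vector $e_y+v_{l+1}$.
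\end{proof}

Reversing the first chain if necessary, we assume that its first weight is $2$. This gives rectangles $\rho_0=\{0\}\times J_0$ and $\rho_1=\{1\}\times J_0$.

\begin{lemma}\label{l:corner}
The peak at some corner is a rectangle.
\end{lemma}

\begin{proof}
The first chain has two adjacent weights $2$, so there are rectangles $\{j\}\times J$ for $j=j_0-1,j_0,j_0+1$. Suppose that $J$ consists of interior sites, and let $k\in J$. These rectangles contribute $3$ to $D(k)$. By (D1), in no column is an end peak also the peak at height $k$. In a fourth column, the peak at height $k$ then contributes further to $D(k)$, contrary to $D\leq3$. So, reversing the second chain if necessary, $0\in J$. Let $\rho=\{j_0\}\times J$. Applying (D1) to column $j_0$ gives $D\leq2$.

Assume that the lemma fails. Then $j_0\geq2$ and $J_0$ consists of interior sites. No peak in the bottom row is pure, so the four corners belong to two diagonals. Let $k=\max J_0$. Then $D(k)=2$, with contributions from $\rho_0$ and $\rho_1$ only. By (D1) the peak $z$ at $(j_0,m_2)$ takes three distinct values at heights $0,k,m_2$. It is neither pure nor a rectangle, so it is one of the two diagonals.

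The other diagonal $z'$ is not an end peak of column $j_0$, so it takes only the values $\pm\frac12$ there. Consequently it is a peak somewhere in every row, and takes three distinct values at the columns $0,j_0,m_1$. It follows that no pure coordinate is ever a peak, and that only $z$ takes three values along a column.

In~\eqref{e:three} for the heights $0<k<k+1$, the rectangles $\rho_0$ and $\rho_1$ contribute $2$. So $z$ gives a negative term, and it is the peak at $(j_0,k')$ for all $k'>k$. By (D2) the peak at $(j_0,k)$ is an end peak of its column, hence it is $\rho$. Thus $\rho$ and $z$ are the only peaks in column $j_0$.

Finally, in~\eqref{e:three} for the columns $0<j_0<m_1$, the terms of $z'$ and $\rho$ are $-1$ and $1$. So another coordinate has a positive term. It must be a rectangle $I\times J'$ with $j_0\in I$. This is a third peak in column $j_0$, a contradiction.
\end{proof}

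\begin{lemma}\label{l:square}
Some rectangle consists of a single corner of the grid.
\end{lemma}

\begin{proof}
{\em Step 1: there is a positive spike.} Let $x$ be a rectangle containing a corner, which we may take to be in the bottom row. Then $D\leq2$ by (D1). Let $y\neq x$ be the peak at the opposite corner. Up to sign, $x$ and $y$ are non-decreasing in both variables as one moves away from the first corner. Any two coordinates with this property have positive product $\ip\cdot\cdot$, so as in Section~\ref{s:one} there is no third one. In particular, only $y$ can be both pure and monotone.

The sum of $W$ over all coordinates and both chains is $2N-6$. Coordinates which are not pure contribute at least $2$ each, so at least six pure coordinates have $W=1$. At least five of them are bumps. Since $D\leq2$, Lemma~\ref{l:spike} gives a spike at an interior site. Let $[i,i']$ be its run.

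A spike at $0$ or $m_2$ is monotone, so it must be $y$. Thus $i>0$. If $i'=m_2$, then $y$ is a positive spike and the right chain is empty. If $i'<m_2$, then by~\eqref{e:cut} $x$ and $y$ cannot both be non-constant on any one of the first, left and right chains. So $y$ is pure. As in Step 1 of Lemma~\ref{l:coprime}, applied to the column of the first corner, $x$ is constant on the right chain, $y$ is constant on the left chain, and $D=1$ on the run. By (D2) the spikes of the run are peaks, hence positive.

In both cases $y$ is the peak on the whole top row, so there are no diagonals and the peaks at both bottom corners are rectangles. Call them $x$, at $(0,0)$, and $x'$, at $(m_1,0)$. By~\eqref{e:cut} both are constant on the right chain.

{\em Step 2: $x=\rho_0$.} Otherwise $J_0$ consists of interior sites, and $D=2$ on $J_0$. By (D1), $y$ takes three values, and the middle one on $J_0$. So $J_0$ lies above the run and $\rho_0$ is constant on the left chain. Now~\eqref{e:cut} gives $\ip{\rho_0}x_1=0$. But this product is positive, as both coordinates are non-increasing and non-constant in $j$.

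{\em Step 3: the sizes of $x$ and $x'$.} Let $A_l,B_l,n_1$ refer to the first chain, and let $A'_l,B'_l,b'_l,v'_l$ and the determinant $\al$ refer to the left chain. Consider any rectangle $w=[0,c-1]\times[0,h-1]$ with $h\leq i$. By~\eqref{e:cut},
\begin{equation}\label{e:norm}
\frac{A_cB_c}{n_1}=1-\frac{A'_hB'_h}{\al}.
\end{equation}
Let $\bar u$ be the weighted mean of $u(j,i)$ over $j$. By~\eqref{e:kappa} it is orthogonal to the first chain. The spike at $i$ has value $\frac32$ there, so~\eqref{e:pair} gives $2\bar u\cdot v'_l=b'_l-2$ for all $l\leq i$. Therefore $2\bar u$ projects to $\sum_l\big(1-(A'_l+B'_l)/\al\big)v'_l$ in $\La_L\otimes\Q$. The vector $e_w$ lies in the span of the first and left chains. Computing $2\bar u\cdot e_w$ from the values of $w$, and then from this projection, gives
\[
\frac{A_c-B_c}{n_1}=\frac{A'_h+B'_h}{\al}-1.
\]
Adding~\eqref{e:norm}, we obtain
\[
\frac{1+(A_c-1)(B_c+1)}{n_1}=\frac{1-(A'_h-1)(B'_h-1)}{\al}.
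\]
The left side is positive, so the right side equals $1/\al$. Hence $c=1$ if and only if $\al=n_1$.

By Step 2 we conclude that $\al=n_1$. Reversing the first chain, we see that $x'$ also has width one. If $h\leq h'$ are the heights of these two rectangles, \eqref{e:cut} for $x$ and $x'$ reads $A'_hB'_{h'}/\al-1/n_1=0$. Thus $A'_h=1$, which means $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
If the stated conditions hold, smoothing the weighted projective plane $\mathbb P(p_1^2,p_2^2,p_3^2)$ gives disjoint symplectic embeddings~\cite{HP10,ES18}, and these are almost complex. We prove the converse.

Let $\ell=2$. By Lemma~\ref{l:square}, after possibly reversing chains, which replaces $q_i$ by $p_i-q_i$, there is a coordinate $x=\one_0(j)+\one_0(k)-\frac12$. Lemma~\ref{l:basic}(2) gives
\[
3\om_x=\frac{q_1}{p_1}+\frac{q_2}{p_2}-1,\qquad
\om_x^2=1-\sum_{i=1}^2\frac{p_i^2-p_iq_i+1}{p_i^2}=3\om_x-\frac1{p_1^2}-\frac1{p_2^2}.
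\]
So the rational number $r=p_1p_2\om_x$ satisfies
\[
p_1^2+p_2^2+r^2=3p_1p_2r,\qquad3r=q_1p_2+q_2p_1-p_1p_2.
\]
By the first equation $r$ is a positive integer, and by the second the congruences hold with $p_3=r$. The order of $j$ and $k$ in the congruences does not matter, because the entries of a Markov triple are pairwise coprime and $p_j^2\equiv-p_k^2\bmod p_i$.

Now let $\ell\geq3$. The previous case shows that the $p_i$ are pairwise coprime. Let $p=p_\ell$ be the largest. For each $i<\ell$ we have a Markov triple $(p,p_i,r_i)$ satisfying the congruences for $q_i$ and $q_\ell$. Replacing $r_i$ by $3pp_i-r_i$ only changes their signs, so we may take $r_i$ to be the smaller root. Then $r_i<p$.

It is classical that a Markov triple $(p,s,t)$ with $s,t<p$ is determined, up to the order of $s$ and $t$, by $p$ and $\pm s/t\bmod p$. Here is the argument. If $s\geq t$, the polynomial $X^2-3stX+s^2+t^2$ is non-positive at $s$ and $2s$, so $s,t\leq p/2$. Given a second such triple, we may assume $s/t\equiv s'/t'\bmod p$ after exchanging $s'$ and $t'$. Both fractions solve $X^2+1\equiv3pX\bmod p^2$, so their squares agree modulo $p^2$. Therefore $p^2\mid2(st'-s't)$, which forces $st'=s't$ and $(s,t)=(s',t')$.

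Since $3p_i/r_i\equiv\pm q_\ell\bmod p$ and $3\nmid p$, the set $\{p_i,r_i\}$ does not depend on $i<\ell$. Hence $\ell=3$, $r_1=p_2$ and $r_2=p_1$, and all the stated conditions hold.
\end{proof}

\end{document}
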